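\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\title[Deformation theory of quantized noncommutative resolutions]{Deformation theory of quantized noncommutative resolutions of conical symplectic singularities}
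\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a noncommutative crepant partial resolution of a conical symplectic singularity. We construct all filtered quantizations of $\Lambda$ and show that they are classified by the quotient of the Namikawa space by a reflection group. We then prove that, at every value of the parameter, this family is the universal formal deformation of its fiber as an abstract associative algebra. In particular, the crossed product of any quantized conical symplectic singularity with a finite group has unobstructed deformations, and its universal deformation is algebraic. This extends the theorem of Etingof and Ginzburg on symplectic reflection algebras from vector spaces to all conical symplectic singularities.
\end{abstract}
\maketitle

\section{Introduction}

Etingof and Ginzburg \cite{EG}, following Crawley-Boevey and Holland \cite{CBH} in dimension two, introduced symplectic reflection algebras as deformations of the crossed product of a Weyl algebra with a finite group. These algebras depend polynomially on their parameters, and they form the universal formal deformation of the crossed product. Dolgushev and Etingof \cite{DE} conjectured that the deformations remain unobstructed when the Weyl algebra is replaced by a quantization of a smooth affine symplectic variety.

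Many algebras in representation theory quantize singular varieties, namely conical symplectic singularities. Central quotients of semisimple enveloping algebras and of finite $W$-algebras are examples. Namikawa \cite{N1,N2} showed that the Poisson deformations of such a variety are parametrized by the quotient $\fP/W$ of a vector space by a Weyl group. Losev \cite{L2} showed that the same space classifies the filtered quantizations $A_\lambda$; see also \cite{ACET}.

This leaves the singular form of the question of Dolgushev and Etingof. Are the deformations of $A_\lambda\rtimes G$ unobstructed, and is there an algebraic family playing the role of the symplectic reflection algebras? Losev's theorem does not answer this even for trivial $G$, because a deformation of $A_\lambda$ need not respect the filtration. The Hochschild cohomology has been computed for particular families, including symplectic reflection algebras at generic parameters \cite{EG}, enveloping algebras at regular central characters \cite{So}, and generalized Weyl algebras \cite{FSS}. We know of no general result.

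In this paper we answer both questions affirmatively, for every conical symplectic singularity, every parameter and every finite group of filtered automorphisms. We treat crossed products as a special case of noncommutative crepant partial resolutions. By this we mean Cohen--Macaulay algebras $\Lambda=\End_{\C[Y]}(M)$, where $Y$ is a conical symplectic singularity and $M$ is a graded reflexive module having $\C[Y]$ as a summand.

First, in Theorem~\ref{construction}, we attach to each $\lambda\in\fP$ a filtered quantization $B_\lambda$ of $\Lambda$ whose spherical subalgebra is $A_\lambda$. Losev \cite{L1} obtained symplectic reflection algebras by quantizing Procesi bundles on symplectic resolutions, and Karmazyn \cite{Kar} deformed endomorphism algebras of tilting bundles along commutative deformations. We use the same idea, but we resolve only the singularities in codimension two. Thus $Y$ need not have a symplectic resolution, and $\Lambda$ need not come from a tilting bundle.

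Second, in Theorem~\ref{main}, we show that the $B_\lambda$ exhaust the quantizations of $\Lambda$ and that they form a flat family over $\fP/W_M$ for a reflection subgroup $W_M\subset W$. For every $\lambda$ we prove
\[
HH^1(B_\lambda)=0,\qquad HH^2(B_\lambda)\simeq T_\lambda(\fP/W_M),
\]
and the family is the universal formal deformation of $B_\lambda$. This includes the parameters at which $B_\lambda$ is not simple or has infinite global dimension. Corollaries~\ref{cor spherical} and~\ref{cor crossed} treat $A_\lambda$ and $A_\lambda\rtimes G$. We do not compute the subgroup $W_M$ in general, and we make no claim about non-conical varieties.

We prove universality by showing that a Kodaira--Spencer map is an isomorphism, as in \cite{EG} and, for double affine Hecke algebras, in \cite{Gr}. In those settings the second Hochschild cohomology is known in advance and the third vanishes. Here neither fact is available. Instead we show that leading terms of deformations lie in a subspace $V\subset HH^2(\Lambda)$ that does not depend on the parameter. The main step is the bound $\dim V\le\dim\fP$, for which we extend Namikawa's monodromy argument \cite{N1} from $\C[Y]$ to $\Lambda$. As in his work, unobstructedness then follows by comparing this bound with the dimension of a known family.

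\section{Construction of the quantizations}

In this section we recall the results we need on symplectic singularities, describe $\Lambda$ along the leaves of codimension two, and construct the algebras $B_\lambda$. We work over $\C$.

\subsection{Conical symplectic singularities}\label{sec symplectic}

Let $Y=\Spec Z$ be a conical symplectic singularity of positive dimension. Thus $Y$ has symplectic singularities in the sense of \cite{Be}, the algebra $Z=\bigoplus_{i\ge0}Z_i$ has $Z_0=\C$, and the Poisson bracket $\pi=\{\,,\}$ has degree $-d<0$. A \emph{quantization} of $Z$ is a filtered algebra $A$ with an isomorphism $\gr A\simeq Z$, such that $[A_{\le i},A_{\le j}]\subset A_{\le i+j-d}$ and the commutator induces $\pi$.

The variety $Y$ has rational Gorenstein singularities \cite{Be} and finitely many symplectic leaves \cite{Ka}. Let $U$ be the union of $Y_{\mathrm{reg}}$ and the leaves of codimension two. Its complement has codimension at least four. By \cite[Lemma 1.3]{N1}, each point of a leaf $L$ of codimension two has an analytic neighborhood that is symplectically isomorphic to a neighborhood of the origin in
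\[
S\times D,\qquad S=\C^2/\Gamma,
\]
where $1\ne\Gamma\subset SL_2(\C)$ is finite and $D$ is a symplectic vector space. We call such a neighborhood a \emph{chart}.

Let $\widetilde Y\to Y$ be a $\mathbf Q$-factorial terminalization. Its restriction $\rho:\widetilde U\to U$ is given in each chart by $\widetilde S\times D$, where $\widetilde S$ is the minimal resolution of $S$. The \emph{Namikawa space} is $\fP=H^2(\widetilde Y_{\mathrm{reg}},\C)$. It carries a finite reflection group $W$ \cite{N2}. We use the following two theorems.

\begin{thm}[{Namikawa; \cite[(1.8), Proposition 1.11, \S5]{N1}, see also \cite[\S2.3]{L2}}]\label{Namikawa}
The first-order Poisson deformations of $Y$ whose underlying flat deformations are locally trivial over $U$ form a vector space isomorphic to $H^2(U,\C)$. Moreover,
\[
r:=\dim\fP=\dim H^2(U,\C)+\sum_L m_L ,
\]
where $L$ runs over the leaves of codimension two and $m_L$ is the number of orbits of $\pi_1(L)$ on the exceptional curves of $\widetilde S$.
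\end{thm}

\begin{thm}[{Bezrukavnikov--Kaledin, Losev; \cite{BK}, \cite[\S\S3.1--3.2]{L2}}]\label{Losev}
There is a $\C^\times$-equivariant flat formal deformation $\mathcal D$ of the sheaf of algebras $\cO_{\widetilde Y_{\mathrm{reg}}}$ over the completion of $\C[\fP][\hbar]$, where $\fP^*$ and $\hbar$ have degree $d$, with the following properties. Specializing the $\C^\times$-finite global sections of $\mathcal D$ at $\lambda\in\fP$ and $\hbar=1$ gives a quantization $A_\lambda$ of $Z$. Every quantization of $Z$ is isomorphic to some $A_\lambda$, and $A_\lambda\simeq A_{\lambda'}$ as quantizations if and only if $\lambda'\in W\lambda$.
\end{thm}

Let $\cX^p$ be the space of alternating $p$-derivations of $Z$, with the Schouten bracket. We need a form of the Poincar\'e lemma.

\begin{lemma}\label{Poincare}
The complex $(\cX^\bullet,[\pi,-])$ is exact in positive degrees.
\end{lemma}
\begin{proof}
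Since $Y$ is normal, the symplectic form identifies this complex with the complex of global differential forms on $Y_{\mathrm{reg}}$. A closed homogeneous form of nonzero weight is exact, by Cartan's formula for the Euler field.

Let $\eta$ be a $p$-form of weight zero, with $p>0$. Reflexive differential forms have a functorial pull-back along arbitrary morphisms of klt varieties, extending the usual one \cite{Ke}. Pull $\eta$ back along the action map $\mathbf A^1\times Y_{\mathrm{reg}}\to Y$. Its restriction to $\{t\}\times Y_{\mathrm{reg}}$ is $\eta$ for $t\neq0$. For $t=0$ it is zero, because the map factors through a point. Hence $\eta=0$.
\end{proof}

\subsection{Noncommutative crepant partial resolutions}

\begin{definition}\label{def partial}
A \emph{noncommutative crepant partial resolution} of $Y$ is a graded algebra $\Lambda=\End_Z(M)$ that is maximal Cohen--Macaulay over $Z$, where $M=Z\oplus M'$ is a finitely generated graded reflexive $Z$-module. We write $e\in\Lambda$ for the projection onto $Z$.
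\end{definition}

In the terminology of \cite{IW}, $M$ is a modifying generator. The center of $\Lambda$ is $Z$, and $e\Lambda e=Z$. The module $M=\Lambda e$ is Cohen--Macaulay, hence locally free on $Y_{\mathrm{reg}}$. The grading of $\Lambda$ is bounded below, but it may have negative components.

\begin{example}\label{examples}
\begin{enumerate}[(a)]
\item One may take $M=\Lambda=Z$.
\item Let a finite group $G$ act faithfully by graded Poisson automorphisms on a conical symplectic singularity $X$. Then $Y=X/G$ is again a conical symplectic singularity \cite{Be}. Take $M=\C[X]$. The action is free in codimension one, so the map of reflexive modules $\C[X]\rtimes G\to\End_Z(M)$ is an isomorphism. Hence $\Lambda=\C[X]\rtimes G$ satisfies Definition~\ref{def partial}, and $e$ is the averaging idempotent.
\item If $\Lambda$ has finite global dimension, it is a noncommutative crepant resolution in the sense of \cite{VdB}.
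\end{enumerate}
\end{example}

\begin{definition}
A \emph{quantization} of $\Lambda$ is an algebra $B$ with an exhaustive increasing filtration that is bounded below, an isomorphism $\gr B\simeq\Lambda$, and an idempotent $e\in B_{\le0}$ lifting $e$, such that $eBe$ is a quantization of $Z$. An isomorphism of quantizations is a filtered isomorphism that induces the identity of $\Lambda$ and preserves $e$.
\end{definition}

The choice of $e\in B_{\le 0}$ is immaterial, since any two lifts are conjugate under $1+B_{<0}$. We call $eBe$ the \emph{spherical subalgebra}.

\begin{lemma}\label{local structure}
In a sufficiently small chart, $M$ is the pull-back of the module $M_S=(\C[u,v]\otimes E)^\Gamma$ on $S$, for a representation $E$ of $\Gamma$ containing the trivial one.
\end{lemma}
\begin{proof}
Let $\cO'$ be the analytic local ring of $\C^2\times D$ at the origin, and let $N$ be the reflexive hull of the pull-back of $M$ to $\cO'$. By reflexivity, $N^\Gamma$ and $\End(N)^\Gamma$ are the stalks of $M$ and $\Lambda$. It suffices to show that $N$ is free, since a free equivariant module has the form $\cO'\otimes E$.

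Suppose that $\mathfrak p$ is a minimal prime of the non-free locus of $N$. It contains $(u,v)$, because $M$ is locally free on $Y_{\mathrm{reg}}$. It has height at least three, because $N$ is reflexive. In particular $\mathfrak p$ is $\Gamma$-stable and $\mathfrak p/(u,v)\ne0$.

The module $N_{\mathfrak p}$ is locally free on the punctured spectrum $U'$ of $\cO'_{\mathfrak p}$. Since $\End(N_{\mathfrak p})^\Gamma$ has depth at least three, $H^1(U',\cEnd\,N)^\Gamma=0$. Thus every equivariant self-extension of $N_{\mathfrak p}$ splits on $U'$, and hence splits by reflexivity.

Apply this to the Atiyah extension along a constant vector field $\partial$ on $D$. We find that $\partial$ lifts to $N_{\mathfrak p}$, so it preserves the Fitting ideals of $N_{\mathfrak p}$. One of these is $\mathfrak p$-primary. In characteristic zero it follows that $\partial\mathfrak p\subset\mathfrak p$. But no nonzero proper ideal of $\cO_{D,0}$ is stable under all partial derivatives. This is a contradiction.
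\end{proof}

Since $\Lambda$ is Cohen--Macaulay and $Y\setminus U$ has codimension at least four,
\begin{equation}\label{depth}
H^0(U,\Lambda)=\Lambda,\qquad H^1(U,\Lambda)=H^2(U,\Lambda)=0 .
\end{equation}

\begin{lemma}\label{splitting}
A self-extension of $M$ that splits locally on $U$ is split. Every derivation $\xi$ of $Z$ lifts to $M$, that is, there is a linear map $\nabla:M\to M$ with $\nabla(za)=\xi(z)a+z\nabla(a)$.
\end{lemma}
\begin{proof}
A locally split extension splits over $U$ by \eqref{depth}, and the splitting extends to $Y$ by reflexivity. The obstruction to lifting $\xi$ is a self-extension of $M$, so we may work locally on $U$. On $Y_{\mathrm{reg}}$ the module $M$ is locally free. In a chart, $\xi$ lifts to a $\Gamma$-invariant vector field on $\C^2\times D$ by Hartogs' theorem, and this field acts on $(\cO'\otimes E)^\Gamma$.
\end{proof}

\subsection{The algebras $B_\lambda$}

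We can now state the main result of this section.

\begin{thm}\label{construction}
There is a graded algebra $\mathcal B$, free over $\C[\fP][\hbar]$, whose fiber at the origin is $\Lambda$, and whose fiber $B_\lambda$ at $(\lambda,1)$ is a quantization of $\Lambda$ with $eB_\lambda e\simeq A_\lambda$.
\end{thm}
\begin{proof}
\textbf{Step 1.} We construct a rigid vector bundle on $\widetilde U$. Let $\cP$ be the quotient of $\rho^*M$ by its torsion. By Lemma~\ref{local structure}, in a chart $\cP$ is the pull-back of the analogous sheaf $\cP_S$ on $\widetilde S$. By the McKay correspondence \cite{GSV,KV}, $\cP_S$ is a sum of tautological vector bundles, its endomorphism algebra is $\End(M_S)$, and it has no higher self-extensions. Hence $\cP=\cO\oplus\cP'$ is a $\C^\times$-equivariant vector bundle with $R\rho_*\cEnd\,\cP=\Lambda|_U$. Now \eqref{depth} gives
\[
H^0(\widetilde U,\cEnd\,\cP)=\Lambda,\qquad H^1(\widetilde U,\cEnd\,\cP)=H^2(\widetilde U,\cEnd\,\cP)=0 .
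\]

\textbf{Step 2.} We quantize $\cP$. Restrict $\mathcal D$ to $\widetilde U$, and let $\mathfrak m$ be the ideal generated by $\fP^*$ and $\hbar$. The obstruction to lifting an equivariant locally free deformation of $\cP'$ from $\mathcal D/\mathfrak m^k$ to $\mathcal D/\mathfrak m^{k+1}$ lies in $H^2(\cEnd\,\cP')\otimes\mathfrak m^k/\mathfrak m^{k+1}=0$. So we get compatible equivariant locally free right modules $\cP_k=\mathcal D/\mathfrak m^k\oplus\cP'_k$.

Since $H^1(\cEnd\,\cP)=0$, the algebras $\End(\cP_k)$ are compatible graded flat deformations of $\Lambda$. Each graded component stabilizes as $k\to\infty$. Let $\mathcal B$ be the graded limit.

\textbf{Step 3.} The algebra $e\mathcal Be$ consists of the $\C^\times$-finite sections of $\mathcal D$ over $\widetilde U$. Restriction from $\widetilde Y_{\mathrm{reg}}$ to $\widetilde U$ is a map between flat deformations of $Z$, so it is an isomorphism. Therefore $eB_\lambda e\simeq A_\lambda$.
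\end{proof}

\section{Deformation theory of the quantizations}

In this section we classify the quantizations of $\Lambda$ and determine all their formal deformations.

A \emph{formal deformation} of an algebra $B$ over a complete local noetherian $\C$-algebra $(R,\mathfrak m)$ with residue field $\C$ is a compatible system of flat $R/\mathfrak m^k$-algebras with closed fiber identified with $B$. No condition involving a filtration is imposed. A formal deformation over $R$ is \emph{universal} if every formal deformation over any $R'$ is isomorphic to its base change along a unique local homomorphism $R\to R'$. First-order deformations are classified by $HH^2(B)$. Hence a family with fiber $B$ has a \emph{Kodaira--Spencer map} from the tangent space of its base to $HH^2(B)$.

\subsection{The Hochschild complex}

Put $\Lambda^{\circ}=\C e+\C(1-e)$. This subalgebra is separable, so Hochschild cohomology is computed by the $\Lambda^\circ$-bimodule maps $(\Lambda/\Lambda^\circ)^{\otimes_{\Lambda^\circ}p}\to\Lambda$. We say that such a cochain has \emph{weight} $k$ if it lowers degrees by $k$. Let $C^p_k$ be the space of these cochains, and put
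\[
C^p=\bigoplus_{k\in\mathbf Z}C^p_k,\qquad \widehat C^p=\bigcup_{j\in\mathbf Z}\ \prod_{k\ge j}C^p_k .
\]
The \emph{leading term} of a nonzero element of $\widehat C^p$ is its nonzero component of least weight. The leading term of $0$ is $0$. Let $[\,,]$ be the Gerstenhaber bracket, $m$ the product of $\Lambda$, and $\delta=[m,-]$.

As a bimodule, $\Lambda$ has a graded resolution by finitely generated projectives. Hence $H^p:=H^p(C,\delta)$ equals $HH^p(\Lambda)$ and is a finitely generated graded $Z$-module. In particular its part of positive weight is finite-dimensional.

After splitting the filtration, a quantization $B$ is the space $\Lambda$ with a product $m+\mu$. Here $\mu=\sum_{k>0}\mu_k\in\widehat C^2$ satisfies
\begin{equation}\label{MC}
\delta\mu+\tfrac12[\mu,\mu]=0 .
\end{equation}
Put $\delta_\mu=\delta+[\mu,-]$. Then
\begin{equation}\label{bounded}
HH^\bullet(B)=H^\bullet(\widehat C,\delta_\mu).
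\end{equation}
Indeed, the enveloping algebra over $\C[t]$ of the Rees algebra of $B$ is noetherian. So the bar resolution of the Rees algebra is homotopy equivalent to a graded resolution by finitely generated projectives. Take graded homomorphisms into the Rees algebra and set $t=1$. The first resolution gives $\widehat C$, and the second gives a complex computing $HH^\bullet(B)$.

Isomorphisms of quantizations are the maps $\exp\phi$, with $\phi\in\widehat C^1$ of positive weight. Such a map carries $\mu$ to
\begin{equation}\label{gauge}
\mu'=\mu-\frac{\exp(\ad\phi)-1}{\ad\phi}\,\delta_\mu\phi .
\end{equation}
Thus $\mu-\mu'$ and $\delta_\mu\phi$ have the same leading term.

Restriction of cochains to $Z=e\Lambda e$ is a map of dg Lie algebras, which we denote by $\res$. Following it by the signed sum over permutations of the arguments gives a $Z$-linear map
\[
\sigma:H^p\longrightarrow\cX^p ,
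\]
which takes the Gerstenhaber bracket to the Schouten bracket. Over $Y_{\mathrm{reg}}$ it is an isomorphism, by Morita invariance and the Hochschild--Kostant--Rosenberg theorem. Since $\cX^2$ is torsion-free,
\[
T:=\ker(\sigma:H^2\to\cX^2)
\]
is the torsion submodule of $H^2$.

\begin{lemma}\label{H1}
The map $\sigma:H^1\to\cX^1$ is an isomorphism.
\end{lemma}
\begin{proof}
Lift $\xi\in\cX^1$ to an operator $\nabla$ on $M$ by Lemma~\ref{splitting}. We may take $\nabla$ to preserve $M'$ and to equal $\xi$ on $Z$. Then $[\nabla,-]$ is a derivation of $\Lambda$ restricting to $\xi$. Conversely, if a derivation $\partial$ of $\Lambda$ vanishes on $e\Lambda e$, then $b=\partial|_{\Lambda e}$ is $Z$-linear, and $\partial=[b,-]$ is inner.
\end{proof}

For $z\in Z$, let $\xi_z\in H^1$ be the class corresponding to $\{z,-\}$. Let $\pi_Z$ denote the Hochschild cocycle $\frac12\{\,,\}$ of $Z$, and also its class. Our main object is the graded space
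\begin{equation}\label{def V}
V=\bigl\{\alpha\in T:\ [\xi_z,\alpha]=0\text{ for all }z\in Z,\ \text{ and }\ [\pi_Z,\res\alpha]=0\text{ in }HH^3(Z)\bigr\}.
\end{equation}

Finally, reversal of the arguments, with the sign $(-1)^{(p-1)(p-2)/2}$ on $p$-cochains, is an involution $\tau$ of the Hochschild dg Lie algebra of $Z$. Symmetric $2$-cochains are $\tau$-even and alternating ones are $\tau$-odd.

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $\Lambda=\End_Z(M)$ be a noncommutative crepant partial resolution of a conical symplectic singularity. There are a reflection subgroup $W_M\subset W$ and an algebra $\mathbf H$, free over the polynomial ring $\C[\fP]^{W_M}$, with the following properties.
\begin{enumerate}
\item The fiber of $\mathbf H$ at the image of $\lambda\in\fP$ is isomorphic to $B_\lambda$.
\item Every quantization of $\Lambda$ is isomorphic to some $B_\lambda$, and $B_\lambda\simeq B_{\lambda'}$ as quantizations if and only if $\lambda'\in W_M\lambda$.
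\item For every $\lambda$ we have $HH^1(B_\lambda)=0$, and the Kodaira--Spencer map $T_\lambda(\fP/W_M)\to HH^2(B_\lambda)$ is an isomorphism. The completion of $\mathbf H$ at $\lambda$ is the universal formal deformation of $B_\lambda$.
\end{enumerate}
\end{thm}

By a \emph{polynomial family} over an affine variety $P$ we mean a family of quantizations with product $m+\sum_{k\ge d}\mu_k$, where $\mu_k\in\C[P]\otimes C^2_k$. The $B_\lambda$ form a polynomial family over $\fP$, because $\fP^*$ and $\hbar$ have degree $d$. We deduce Theorem~\ref{main} from the following statement.

\begin{thm}\label{KS}
The space $V$ has dimension $r$, and there is a polynomial family $(\mathbf H_c)_{c\in V}$ with the following properties.
\begin{enumerate}[(a)]
\item Every quantization of $\Lambda$ is isomorphic to exactly one $\mathbf H_c$. For any polynomial family over $P$, the resulting map $P\to V$ is a morphism.
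\item For every $c$ we have $HH^1(\mathbf H_c)=0$, and the Kodaira--Spencer map $V\to HH^2(\mathbf H_c)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
By (a), the family $B_\lambda$ gives a morphism $\nu:\fP\to V$. Write $V_Z$ for the space $V$ in the case $M=Z$. By Theorem~\ref{Losev}, the induced morphism $\fP/W\to V_Z$ is bijective, so it is an isomorphism by Zariski's main theorem.

The polynomial family $e\mathbf H_ce$ gives a morphism $V\to V_Z$. Its composite with $\nu$ is the quotient map $\fP\to\fP/W$. Thus $\nu$ is finite, and it is surjective since $\dim V=r$. We obtain inclusions
\[
\C[\fP]^W\subset\C[V]\subset\C[\fP].
\]
By Galois theory and the normality of $\C[V]$, we have $\C[V]=\C[\fP]^{W_M}$ for a subgroup $W_M\subset W$. It is a reflection subgroup by the Chevalley--Shephard--Todd theorem. Let $\mathbf H=\C[V]\otimes\Lambda$ be the total algebra of the family. Only universality remains to be proved.

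Let $R'\to R$ be a small extension of Artin local algebras with kernel $I$. Suppose we are given a deformation $B'$ of $\mathbf H_c$ over $R'$, a homomorphism $f:\widehat\cO_{V,c}\to R$, and an isomorphism $\iota$ between the base change of $\mathbf H$ along $f$ and $B'\otimes_{R'}R$. The lifts of $f$ to $R'$ form a torsor under $V\otimes I$. The lifts of the deformation form a torsor under $HH^2(\mathbf H_c)\otimes I$. By (b), there is exactly one lift $f'$ for which $\iota$ lifts.

Since $HH^1(\mathbf H_c)=0$, every automorphism of a deformation over $R$ is inner and therefore lifts to $R'$. So $f'$ does not depend on $\iota$. Induction on the length of the base gives the existence and uniqueness of the classifying homomorphism.
\end{proof}

We now prove Theorem~\ref{KS} through five lemmas. The first shows that leading terms of deformations lie in $V$. The next two bound $\dim V$, and the last two put products and cocycles in normal form.

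Choose a graded complement $\mathcal E$ to $[\pi,\cX^1]$ in $\cX^2$, and put
\[
F=\sigma^{-1}(\mathcal E)\subset H^2,\qquad \Pi=\{x\in H^2_d:\ \sigma x=\pi\}.
\]
Note that $V\subset T\subset F$.

\begin{lemma}\label{leading}
If $x\in\Pi$, $\alpha\in F$ and $[x,\alpha]=0$, then $\alpha\in V$.
\end{lemma}
\begin{proof}
Applying $\sigma$ gives $[\pi,\sigma\alpha]=0$. By Lemma~\ref{Poincare}, $\sigma\alpha\in\mathcal E\cap[\pi,\cX^1]=0$, so $\alpha\in T$.

Let $z\in Z=H^0$. By Lemma~\ref{H1}, we have $[\alpha,z]=0$ and $[x,z]=\pm\xi_z$. The Jacobi identity applied to $[[x,\alpha],z]=0$ now gives $[\xi_z,\alpha]=0$.

Finally, $\res x=\pi_Z+\gamma$, where both $\gamma$ and $\res\alpha$ are represented by symmetric cocycles. The $\tau$-odd part of the equation $[\res x,\res\alpha]=0$ is $[\pi_Z,\res\alpha]=0$.
\end{proof}

We next consider the surface $S=\C^2/\Gamma$, with $M_S$ and $E$ as in Lemma~\ref{local structure}. Let $\Lambda_S=\End(M_S)$, and let $T_S$ be the torsion submodule of $HH^2(\Lambda_S)$. Let $N_E$ be the stabilizer of the isomorphism class of $E$ in the normalizer of $\Gamma$ in $SL_2(\C)$. This is a reductive group. It acts on $T_S$, because inner automorphisms act trivially on Hochschild cohomology. Let $\fh$ be its permutation representation on the exceptional curves of $\widetilde S$.

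\begin{lemma}\label{surface}
The representations $T_S$ and $\fh$ of $N_E$ are isomorphic.
\end{lemma}
\begin{proof}
Let $f:\widetilde S\to S'$ contract the curves whose McKay representations do not occur in $E$. The bundle $\cP_S$ is the pull-back of a tilting bundle on $S'$ with endomorphism algebra $\Lambda_S$ \cite[\S4]{KIWY}. This gives a natural $\C[S]$-linear isomorphism $HH^\bullet(\Lambda_S)\simeq HH^\bullet(S')$ \cite{BH}.

Write $\Theta$ for tangent sheaves. The first local Hochschild cohomology sheaf of $S'$ is $\Theta_{S'}$. The second is the sum of the torsion-free sheaf of bivectors and the spaces $T^1_q$ of first-order deformations of the singular points $q$. Coherent cohomology on $S'$ vanishes above degree one. The local-to-global spectral sequence therefore gives an exact sequence
\[
0\to H^1(S',\Theta_{S'})\to T_S\to\bigoplus_q T^1_q\to0 .
\]

For the minimal resolution of rational double points, the direct image of the tangent sheaf is the tangent sheaf, and the first higher direct image is $\bigoplus_C H^1(C,\mathcal N_C)$ \cite{BW}. Here $C$ runs over the exceptional curves and $\mathcal N_C$ is the normal bundle. The symplectic form identifies $\mathcal N_C$ with the canonical bundle of $C$, so this sum is a permutation representation. The Leray sequence of $f$ thus reads
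\[
0\to H^1(S',\Theta_{S'})\to\fh\to\bigoplus_q\fh_q\to0 ,
\]
where $\fh_q$ has a basis indexed by the curves over $q$.

Elements of finite order are dense in $N_E$. So it suffices to show that such an element $g$, when it fixes $q$, has the same trace on $T^1_q$ and on $\fh_q$. The space $T_q^1$ is the tangent space at the origin of $\fh_q/W_q$, where $W_q$ is the Weyl group of the singularity. A symplectic automorphism acts on it through the induced diagram automorphism of $\fh_q$; see \cite{Sl} and \cite[\S\S3--4]{N1}.

In suitable homogeneous coordinates $g$ acts linearly on $\fh_q/W_q$, so it has the same trace on the tangent spaces at all its fixed points. A diagram automorphism fixes a regular vector of $\fh_q$, and $\fh_q\to\fh_q/W_q$ is \'etale at that vector. Hence the two traces agree.
\end{proof}

\begin{lemma}\label{bound}
We have $\dim V\le r$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} We restrict $V$ to the leaves. Let $\mathcal T$ be the coherent analytic sheaf associated with $T$. It vanishes on $Y_{\mathrm{reg}}$. Hochschild cohomology is an Ext module of finitely generated bimodules, so it commutes with localization, analytification and completion. Thus $\mathcal T$ depends only on the local structure of the pair $(Y,M)$. Local automorphisms of $Y$ that preserve the isomorphism class of $M$ act on $\mathcal T$. The corresponding infinitesimal action of a vector field $\xi$ is $[\xi,-]$.

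In a chart, $\Lambda$ is the pull-back of $\Lambda_S$. The modules $HH^0(\Lambda_S)$ and $HH^1(\Lambda_S)$ are torsion-free, the latter by Lemma~\ref{H1}. The K\"unneth formula therefore gives $\mathcal T=T_S\otimes\cO_D$.

For a leaf $L$ of codimension two, let $\mathcal K_L$ be the sheaf of sections of $\mathcal T$ along $L$ that are killed by all $\xi_z$ with $z\in Z$. The action of vector fields is continuous in the adic topology at each point, and $Z$ is dense in each completed local ring. So these sections are killed by all analytic or formal Hamiltonian vector fields. In particular they are constant along $D$ in any chart. Translations along $D$ preserve $\mathcal K_L$, so $\mathcal K_L$ is a local system whose fiber $K$ is a subspace of $T_S$. By \eqref{def V}, restriction gives a map
\begin{equation}\label{restriction}
V\longrightarrow\bigoplus_L H^0(L,\mathcal K_L).
\end{equation}

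\textbf{Step 2.} We show that $\dim H^0(L,\mathcal K_L)\le m_L$. As in \cite[(1.7)]{N1}, cover a loop in $L$ by charts and compose the translations along $D$. We obtain a symplectic automorphism $\varphi$ of the germ $(S\times D,0)$ that preserves the isomorphism class of $M$. It induces the monodromy both on $K$ and on the set of exceptional curves.

Lift $\varphi$ to a symplectic automorphism $\widetilde\varphi$ of $(\C^2\times D,0)$ normalizing $\Gamma$. Its linear part $\ell$ induces the same automorphism of $\Gamma$. Hence $\ell=(g,\ell_D)$, where $g\in SL_2(\C)$ normalizes $\Gamma$ and $\ell_D\in Sp(D)$.

The map $\ell^{-1}\widetilde\varphi$ commutes with $\Gamma$ and is tangent to the identity. So it is the exponential of the Hamiltonian vector field of a $\Gamma$-invariant formal function. It therefore preserves the completion of $M$, and it acts trivially on $K$ and on the set of curves. It follows that $g\in N_E$ and that both monodromies are given by $g$.

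Let $N_L\subset N_E$ be the subgroup generated by these elements $g$. By Lemma~\ref{surface},
\[
\dim H^0(L,\mathcal K_L)\le\dim T_S^{N_L}=\dim\fh^{N_L}=m_L .
\]

\textbf{Step 3.} Let $V^0$ be the kernel of \eqref{restriction}. Its elements vanish locally on $U$. We show that $\res$ is injective on $V^0$.

Let $\Lambda_\epsilon$ be the first-order deformation given by a class $\alpha\in V^0$ with $\res\alpha=0$. Then $e\Lambda_\epsilon e\simeq Z[\epsilon]$, and $M_\epsilon=\Lambda_\epsilon e$ is a self-extension of $M$. The exact sequence $0\to\Lambda\to\End_{Z[\epsilon]}(M_\epsilon)\to\Lambda$ shows that $\Lambda_\epsilon=\End_{Z[\epsilon]}(M_\epsilon)$.

Locally on $U$ the deformation $\Lambda_\epsilon$ has a trivialization preserving $e$. This gives an isomorphism $M_\epsilon\simeq M[\epsilon]$ covering an automorphism $1+\epsilon\xi$ of the structure sheaf. Since $\xi$ lifts to $M$, we may arrange that $\xi=0$. Thus the extension $M_\epsilon$ splits locally on $U$. By Lemma~\ref{splitting} it splits, and so $\alpha=0$.

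\textbf{Step 4.} We show that $\dim\res(V^0)\le\dim H^2(U,\C)$. Represent a class in $\res(V^0)$ by a symmetric cocycle $\gamma$. It defines a commutative first-order deformation $Z_\epsilon$ that is locally trivial over $U$. By \eqref{def V} there is a cochain $\psi$ such that the product
\[
ab+s\pi_Z(a,b)+\epsilon\gamma(a,b)+s\epsilon\psi(a,b)
\]
is associative modulo $(s^2,\epsilon^2)$. Its commutator, divided by $s$, is an alternating biderivation $\pi_\epsilon$ of $Z_\epsilon$ lifting $\pi$.

Write $[\pi_\epsilon,\pi_\epsilon]=\epsilon J$ with $J\in\cX^3$. The identity $[\pi_\epsilon,[\pi_\epsilon,\pi_\epsilon]]=0$ gives $[\pi,J]=0$. So $J=[\pi,\beta]$ for some $\beta\in\cX^2$, by Lemma~\ref{Poincare}. Then $\pi_\epsilon-\frac\epsilon2\beta$ is a Poisson bracket on $Z_\epsilon$. Thus $\res(V^0)$ lies in the image of the space of Poisson deformations in Theorem~\ref{Namikawa}, which proves the claim.

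Together, the four steps give $\dim V\le\dim H^2(U,\C)+\sum_Lm_L=r$.
\end{proof}

We now use Kuranishi's method. Choose graded decompositions
\[
C^p=\delta C^{p-1}\oplus H^p\oplus\mathcal L^p ,
\]
in which $H^p$ is represented by cocycles and $\delta$ is injective on $\mathcal L^p$. Let $h:C^3\to\mathcal L^2$ be the inverse of $\delta$ on $\delta C^2$, and zero on the other two summands. Choose a graded projection $H^2\to V$. Composing it with the projection onto $H^2$ gives a map $\mathrm{pr}:\widehat C^2\to V$.

Call an element of $\widehat C^2$ \emph{reduced} if all its components lie in $F\oplus\mathcal L^2$. Call a solution $\mu=\sum_{k\ge d}\mu_k$ of \eqref{MC} \emph{normal} if $\mu_d\in\Pi$ and $\mu-\mu_d$ is reduced. A normal solution defines a quantization, and the difference of two normal solutions is reduced.

\begin{lemma}\label{normal form}
The space $V$ has dimension $r$ and is concentrated in weights at least $d$. For each $c\in V$ there is a unique normal solution $\mu(c)$ with $\mathrm{pr}\,\mu(c)=c$, and these solutions form a polynomial family. Every polynomial family is isomorphic to the pull-back of this one along a morphism to $V$.
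\end{lemma}
\begin{proof}
\textbf{Step 1.} We bring a polynomial family to normal form by induction on the weight $k\ge d$. The component $\mu_d$ is a cocycle whose class $x_d$ lies in $\Pi$.

For $k>d$, let $x_k$ be the $H^2$-component of $\mu_k$. By Lemma~\ref{H1} there is a cocycle $\xi\in C^1_{k-d}$ with $x_k-[x_d,\xi]\in F$. Apply $\exp\xi$. By \eqref{gauge}, this does not change the components of weight less than $k$, and it subtracts $[\mu_d,\xi]$ from $\mu_k$. Next, for any $k\ge d$, apply $\exp\phi$ with $\phi\in C^1_k$ to remove the component of $\mu_k$ in $\delta C^1$.

The infinite composite converges, and the resulting solutions are normal. We may choose $\xi$ and $\phi$ by fixed linear maps, so the new family is again polynomial.

\textbf{Step 2.} Let $\mu$ be normal, with $H^2$-components $x_k$. Applying $h$ to \eqref{MC} gives
\[
\mu_k=x_k-\tfrac12\,h\sum_{i+j=k}[\mu_i,\mu_j].
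\]
So $\mu_k$ is a polynomial in $x_d,\dots,x_k$. Equation \eqref{MC} then identifies the set of normal solutions with a closed subvariety $\cV$ of the finite-dimensional affine space $\Pi\times F_{>d}$.

Step 1, applied to the family $B_\lambda$, gives a morphism $\fP\to\cV$. Since $eB_\lambda e\simeq A_\lambda$, its fibers are contained in $W$-orbits by Theorem~\ref{Losev}. Hence $\cV$ is nonempty and $\dim\cV\ge r$.

\textbf{Step 3.} We show that $\mathrm{pr}:\cV\to V_{\ge d}$ is a closed embedding. For this we prove by induction on $k$ that $x_k$ is a polynomial in $\mathrm{pr}(x)$ on $\cV$.

For $x,x'\in\cV$, equation \eqref{MC} in weight $2d$ gives $[x_d,x_d]=[x'_d,x'_d]=0$ in $H^3$. The bracket is symmetric on $H^2$, so $[\frac12(x_d+x'_d),x_d-x'_d]=0$. By Lemma~\ref{leading}, $x_d-x'_d\in V$. Thus $x_d$ is an affine function of $\mathrm{pr}(x_d)$.

For $k>d$, the $H^3$-component of \eqref{MC} in weight $k+d$ has the form
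\[
[x_d,x_k]=Q_k(x_d,\dots,x_{k-1}),
\]
where $Q_k$ is a polynomial. By Lemma~\ref{leading}, the linear map
\[
F_k\longrightarrow V_k\oplus H^3_{k+d},\qquad \alpha\longmapsto(\mathrm{pr}\,\alpha,\ [x_d,\alpha]),
\]
is injective for every $x_d\in\Pi$. A fiberwise injective map of vector bundles on an affine variety splits. So this map has a left inverse depending polynomially on $x_d$. Hence $x_k$ is a polynomial in $\mathrm{pr}(x_k)$ and $x_d,\dots,x_{k-1}$, as required.

Finally, Lemma~\ref{bound} gives
\[
r\le\dim\cV\le\dim V_{\ge d}\le\dim V\le r .
\]
Therefore $V=V_{\ge d}$ has dimension $r$, and $\mathrm{pr}:\cV\to V$ is an isomorphism.
\end{proof}

\begin{lemma}\label{inner}
Let $\mu$ be normal, and let $\phi\in\widehat C^1$ have leading term $\phi_j\ne0$. Suppose that the leading term of $\delta_\mu\phi$ is reduced. Then there is $b\in\widehat C^0$ such that $\delta_\mu b$ has leading term $\phi_j$. Moreover, $j$ is bounded above by a constant depending only on $\Lambda$ and $d$.
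\end{lemma}
\begin{proof}
The components of $\delta_\mu\phi$ of weight less than $j+d$ lie in $\delta C^1$. By hypothesis they must all vanish. In particular $\phi_j$ is a $\delta$-cocycle. Let $\xi\in H^1$ be its class.

The component of weight $j+d$ is the $\delta$-cocycle $\delta\phi_{j+d}+[\mu_d,\phi_j]$. It is reduced, so the class $[\mu_d,\xi]$ lies in $F$. Hence $[\pi,\sigma\xi]\in\mathcal E\cap[\pi,\cX^1]=0$.

By Lemmas~\ref{Poincare} and~\ref{H1}, we get $\phi_j=[\mu_d,z]+\delta b'$ for some $z\in Z$ of weight $j-d$ and some $b'\in C^0_j$. Take $b=z+b'$. The bound on $j$ holds because $C^0_k=0$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KS}]
Let $\mathbf H_c$ be the quantization with product $m+\mu(c)$.

\textbf{Step 1.} We show that every quantization $B$ is isomorphic to some $\mathbf H_c$. By Lemma~\ref{normal form}, it suffices to remove the components of $\mu$ of weight less than $d$. Suppose that $\mu$ has leading term $\mu_k$ with $0<k<d$. This is a cocycle, and we claim that its class $\alpha$ lies in $V$.

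The alternating part of $\res\mu$ has leading term $\pi_Z$, so $\alpha\in T$. The $\tau$-odd part of the restriction of \eqref{MC} to $Z$, in weight $k+d$, gives $[\pi_Z,\res\alpha]=0$.

Let $\widetilde B$ be the Rees algebra of $B$, with parameter $t$ of degree one, and put $\overline B=\widetilde B/t^d\widetilde B$. The algebra $e\overline Be$ is commutative. Filtering by powers of $t$, we see that $\overline B=\End_{e\overline Be}(\overline Be)$. So right multiplication by any element of $e\overline Be$ is given by a central element of $\overline B$.

Hence each homogeneous $z\in Z$ has a homogeneous lift $\widetilde z\in\widetilde B$ that commutes with $e$ and is central modulo $t^d$. The derivation $t^{-d}[\widetilde z,-]$ of $\widetilde B$ gives a $\delta_\mu$-cocycle $\phi=\phi_j+\phi_{j+1}+\cdots$ in which $\phi_j$ represents $\xi_z$. In weight $j+k$ the equation $\delta_\mu\phi=0$ reads $\delta\phi_{j+k}+[\mu_k,\phi_j]=0$. Thus $[\xi_z,\alpha]=0$, which proves the claim.

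Since $V_k=0$, the cocycle $\mu_k$ is a coboundary, and we remove it by \eqref{gauge}. After finitely many such steps, $\mu$ has no components of weight less than $d$.

\textbf{Step 2.} Suppose that $u=\exp\phi$ is an isomorphism $\mathbf H_c\to\mathbf H_{c'}$ with $\phi\ne0$. Put $\mu=\mu(c)$. By \eqref{gauge}, the leading term of $\delta_\mu\phi$ is that of $\mu(c)-\mu(c')$, which is reduced. Take $b$ as in Lemma~\ref{inner}. Then $\exp(-\delta_\mu b)$ is an automorphism of $\mathbf H_c$, and composing $u$ with it raises the weight of the leading term of $\phi$. That weight is bounded, so after finitely many steps we reach $u=1$. Hence $c=c'$. Together with Lemma~\ref{normal form}, this proves (a).

\textbf{Step 3.} We prove (b) using \eqref{bounded}, again with $\mu=\mu(c)$. Suppose that $\delta_\mu\phi$ is reduced. Repeated use of Lemma~\ref{inner} shows that $\phi=\delta_\mu b$ for some $b$. Therefore $HH^1(\mathbf H_c)=0$, and the only reduced $\delta_\mu$-coboundary is zero.

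Let $\gamma\in\widehat C^2$ be a $\delta_\mu$-cocycle. We make it reduced one weight at a time, as in Step 1 of Lemma~\ref{normal form}. In weight $k$ we first subtract $\delta_\mu\xi$ for a $\delta$-cocycle $\xi\in C^1_{k-d}$, and then $\delta_\mu\phi$ for some $\phi\in C^1_k$. The sum of these corrections converges in $\widehat C^1$. So $HH^2(\mathbf H_c)$ is identified with the space $\mathcal Z$ of reduced $\delta_\mu$-cocycles.

Let $0\ne\gamma\in\mathcal Z$ have leading term $\gamma_k$. Then $\delta\gamma_k=0$, so $\gamma_k\in F$. In weight $k+d$ we have $\delta\gamma_{k+d}+[\mu_d,\gamma_k]=0$, so $\gamma_k\in V$ by Lemma~\ref{leading}. Hence $\mathrm{pr}:\mathcal Z\to V$ is injective.

For $v\in V$, the directional derivative $\partial_v\mu(c)$ lies in $\mathcal Z$, represents the Kodaira--Spencer class of $v$, and satisfies $\mathrm{pr}\,\partial_v\mu(c)=v$. So $\mathrm{pr}:\mathcal Z\to V$ is bijective, and the Kodaira--Spencer map is its inverse.
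\end{proof}

\subsection{Quantized singularities and crossed products}

We finish by applying Theorem~\ref{main} to the first two cases of Example~\ref{examples}.

\begin{cor}\label{cor spherical}
For every conical symplectic singularity and every $\lambda\in\fP$, we have $HH^1(A_\lambda)=0$ and $HH^2(A_\lambda)\simeq T_\lambda(\fP/W)$. Every formal deformation of the associative algebra $A_\lambda$ is induced, by a unique map, from the family of quantizations over $\fP/W$.
\end{cor}
\begin{proof}
Take $M=Z$. Then $W_M=W$ by Theorem~\ref{Losev}.
\end{proof}

\begin{cor}\label{cor crossed}
Let $A$ be a quantization of a conical symplectic singularity $X$, and let $G$ be a finite group of filtered automorphisms of $A$. Let $r$ be the dimension of the Namikawa space of $X/G$. Then
\[
HH^1(A\rtimes G)=0,\qquad \dim HH^2(A\rtimes G)=r,
\]
and the deformations of $A\rtimes G$ are unobstructed. Its universal deformation is a completion of an algebra $\mathbf H$ that is free over $\C[c_1,\dots,c_r]$ and depends only on the action of $G$ on $X$. Every fiber satisfies $\gr\mathbf H_c\simeq\C[X]\rtimes G$, and every quantization of $X/G$ is isomorphic to $e\mathbf H_ce$ for some $c$.
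\end{cor}
\begin{proof}
A filtered automorphism of finite order that acts trivially on $\gr A$ is trivial. So $G$ acts faithfully on $X$. Since $e(A\rtimes G)e\simeq A^G$, the algebra $A\rtimes G$ is a quantization of $\Lambda=\C[X]\rtimes G$. Now apply Theorems~\ref{main}, \ref{construction} and~\ref{Losev} to $Y=X/G$.
\end{proof}

When $X$ is a vector space, the symplectic reflection algebras $H_{1,c}$ of \cite{EG} are quantizations of $\C[X]\rtimes G$, so they occur as fibers of $\mathbf H$. For a singular example, let $X=\{xy=z^n\}$, and let $G=\mathbf Z/l$ act by $(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,z)$. Then $X/G$ has type $A_{nl-1}$. The algebra $A$ has $n-1$ deformation parameters, while $A\rtimes G$ has $nl-1$. The singular fixed point thus contributes $n(l-1)$ parameters, where a smooth fixed point contributes $l-1$.

\begin{thebibliography}{KIWY}

\bibitem[ACET]{ACET} F.~Ambrosio, G.~Carnovale, F.~Esposito and L.~Topley, \emph{Universal filtered quantizations of nilpotent Slodowy slices}, arXiv:2005.07599.

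\bibitem[Be]{Be} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. \textbf{139} (2000).

\bibitem[BK]{BK} R.~Bezrukavnikov and D.~Kaledin, \emph{Fedosov quantization in algebraic context}, Mosc. Math. J. \textbf{4} (2004).

\bibitem[BH]{BH} R.-O.~Buchweitz and L.~Hille, \emph{Hochschild (co-)homology of schemes with tilting object}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[BW]{BW} D.~Burns and J.~Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. \textbf{26} (1974).

\bibitem[CBH]{CBH} W.~Crawley-Boevey and M.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998).

\bibitem[DE]{DE} V.~Dolgushev and P.~Etingof, \emph{Hochschild cohomology of quantized symplectic orbifolds and the Chen--Ruan cohomology}, Int. Math. Res. Not. (2005).

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002).

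\bibitem[FSS]{FSS} M.~Farinati, A.~Solotar and M.~Su\'arez-\'Alvarez, \emph{Hochschild homology and cohomology of generalized Weyl algebras}, Ann. Inst. Fourier \textbf{53} (2003).

\bibitem[GSV]{GSV} G.~Gonzalez-Sprinberg and J.-L.~Verdier, \emph{Construction g\'eom\'etrique de la correspondance de McKay}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983).

\bibitem[Gr]{Gr} N.~Grantcharov, \emph{Deformation theory of the Double Affine Hecke algebra of type $(C_n^\vee,C_n)$}, arXiv:2606.29327.

\bibitem[IW]{IW} O.~Iyama and M.~Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. \textbf{197} (2014).

\bibitem[KIWY]{KIWY} M.~Kalck, O.~Iyama, M.~Wemyss and D.~Yang, \emph{Frobenius categories, Gorenstein algebras and rational surface singularities}, Compos. Math. \textbf{151} (2015).

\bibitem[Ka]{Ka} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006).

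\bibitem[KV]{KV} M.~Kapranov and E.~Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000).

\bibitem[Kar]{Kar} J.~Karmazyn, \emph{Deformations of algebras defined by tilting bundles}, arXiv:1505.04049.

\bibitem[Ke]{Ke} S.~Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv. Math. \textbf{245} (2013).

\bibitem[L1]{L1} I.~Losev, \emph{Isomorphisms of quantizations via quantization of resolutions}, Adv. Math. \textbf{231} (2012).

\bibitem[L2]{L2} I.~Losev, \emph{Deformations of symplectic singularities and orbit method for semisimple Lie algebras}, Selecta Math. \textbf{28} (2022), arXiv:1605.00592.

\bibitem[N1]{N1} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties}, Duke Math. J. \textbf{156} (2011), arXiv:math/0609741. Numbering refers to the arXiv version.

\bibitem[N2]{N2} Y.~Namikawa, \emph{Poisson deformations of affine symplectic varieties, II}, Kyoto J. Math. \textbf{50} (2010).

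\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\bibitem[So]{So} W.~Soergel, \emph{The Hochschild cohomology ring of regular maximal primitive quotients of enveloping algebras of semisimple Lie algebras}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996).

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\end{thebibliography}
\end{document}
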